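\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Example}{Example}
\newtheorem*{MT}{Main Theorem}
\newtheorem*{ThM}{Theorem {\rm\cite{Mazh18}}}
\newtheorem*{ThB}{Theorem {\rm\cite{Bog19}}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\oH}{\overline H}
\newcommand{\ul}{\underline}
\newcommand{\eps}{\varepsilon}
\newcommand{\End}{\operatorname{End}}

\title{A criterion for strong verbal closedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mazhuga gave sufficient conditions for an extension of a non-abelian free group by a group with a non-trivial law to be strongly verbally closed. Bogopolski proved this property for acylindrically hyperbolic groups without non-trivial finite normal subgroups. We obtain a common generalization whose conditions are also necessary, under a mild restriction on the center that cannot be dropped. In particular, we determine which acylindrically hyperbolic groups with nilpotent finite radical are strongly verbally closed. We also show that finitely generated nilpotent strongly verbally closed groups are abelian, and that the center of a finitely generated strongly verbally closed group need not be a direct factor.
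\end{abstract}

\section{Introduction}

Let $H$ be a subgroup of a group $G$. It is \emph{verbally closed} in $G$ \cite{MR14} if every equation $w(x_1,\dots,x_n)=h$, with $w$ in a free group and $h\in H$, that is solvable in $G$ is solvable in $H$. It is \emph{algebraically closed} in $G$ if the same holds for all finite systems of equations with coefficients in $H$.

A group is \emph{strongly verbally closed} if the first property implies the second in each of its overgroups. This notion is due to Mazhuga, who extended a result of \cite{KM18} as follows. Here $I(H)$ is the verbal subgroup of $H$ defined by a word $I$.

\begin{ThM}
Let $F$ be a non-abelian free normal subgroup of $H$ such that $H/F$ satisfies a non-trivial law $I$, and let $Q$ be a divisible central subgroup with $Q\cap H'=1$. Suppose that every element $u$ of some symmetric generating set of $H$ is the only solution in $H/Q$ of a finite system $\{E_j(x)=E_j(u)\}$, where each $E_j$ lies in the product of $I(\langle x\rangle)$ and the normal closure of $I(H)$ in $\langle x\rangle*I(H)$. Then $H$ is strongly verbally closed.
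\end{ThM}

Strong verbal closedness was later proved for virtually free groups without non-trivial finite normal subgroups \cite{KMM18} and for free products \cite{Mazh19}. Bogopolski \cite{Bog19,Bog22} proved it for all acylindrically hyperbolic groups whose \emph{finite radical} (the largest finite normal subgroup) is trivial.

Some necessary conditions are known too. Klyachko, Miroshnichenko and Olshanskii \cite{KMO23} showed that the center of a finite strongly verbally closed group is a direct factor, and proved a similar statement for centralizers of normal subgroups. Denissov \cite{Den24} carried this over to finite normal subgroups of arbitrary strongly verbally closed groups. Denissov and Klyachko \cite{DK24} proved, under weak assumptions, that the center of a finitely generated strongly verbally closed group is pure.

We give conditions that are both sufficient and necessary. The sufficiency contains the theorem above and Bogopolski's theorem. The criterion and its proof have the following consequences.
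{\it
\begin{enumerate}
\item[\rm C1)] An acylindrically hyperbolic group with nilpotent finite radical is strongly verbally closed if and only if its center is a direct factor and conditions {\rm M2)} and {\rm M3)} below hold. For example, if $F_2$ acts on $V=\mathbb F_p^2$ through an epimorphism onto $\mathrm{SL}_2(\mathbb F_p)$, then $V^n\rtimes F_2$ is strongly verbally closed if and only if $n\le2$.
\item[\rm C2)] Every finitely generated nilpotent strongly verbally closed group is abelian.
\item[\rm C3)] There is a $2$-generated strongly verbally closed group whose center is not a direct factor.
\end{enumerate}
}
\noindent Assertions C2) and C3) answer questions from \cite{KMO23} and \cite{DK24}, respectively.

The statement needs a few definitions. We write $H^m$ for the subgroup generated by all $m$th powers, so that $H^0=1$. An abelian normal subgroup $L$ of a group $\Gamma$ is a $\Gamma$-module under $g\cdot l=glg^{-1}$, and as a module it is written additively. A \emph{derivation} is a map $d\colon\Gamma\to L$ with $d(gh)=d(g)+g\cdot d(h)$. Its restriction to an abelian normal subgroup containing $L$ is a module homomorphism. A character $L\to\QQ/\ZZ$ is \emph{faithful} if its kernel contains no non-zero submodule.

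\begin{MT}
Let $1\to C\to H\to\oH\to1$ be a short exact sequence of groups and let $Z=Z(H)$. Suppose that
\begin{enumerate}
\item[\rm T1)] $\oH$ has an acylindrically hyperbolic normal subgroup $N$ with trivial finite radical such that $\oH/N$ satisfies a non-trivial law and some finite subset of $N$ has trivial centralizer in $\oH$ (in particular, $Z\subseteq C$);
\item[\rm T2)] $C$ is nilpotent and $K=C/Z$ is finite.
\end{enumerate}
Put $\Gamma=H/Z$. Then $H$ is strongly verbally closed provided that
\begin{enumerate}
\item[\rm M1)] $Z\cap H^mH'=Z^m$ for all $m\ge0$;
\item[\rm M2)] for every minimal normal subgroup $S$ of $\Gamma$ lying in $K$, the center of $C_\Gamma(S)$ has a complement in $C_\Gamma(S)$ that is normal in $\Gamma$ (this forces $K$ to be abelian);
\item[\rm M3)] there is $k\in K$ such that every indecomposable direct summand $L$ of the module $K$ has a faithful character $\chi$ satisfying, for all derivations $d\colon\Gamma\to L$,
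$$\chi(d(k))=0\ \text{ if $d|_L$ is not injective},\qquad \chi(d(k))\ne0\ \text{ if $d|_L$ is the identity}.$$
\end{enumerate}
Conversely, if $H$ is strongly verbally closed and $\bigcap_{m\ge1}Z^m$ is periodic (for instance, if $Z$ is finitely generated or periodic), then {\rm M1)--M3)} hold.
\end{MT}

If $C$ is central, only M1) remains. It says that $Z$ embeds in $H/H'$ as a pure subgroup. When $Z$ is finite or $H$ is finitely generated, this means that $Z$ is a direct factor of $H$. The finiteness of the subset in T1) cannot be dropped (Example~\ref{ExFin}), and neither can the restriction on $Z$ in the converse (Example~\ref{ExQ}).

The theorem does not cover infinite $K$ or non-nilpotent $C$. Concerning the latter case, note that $F_2\times B$ can be strongly verbally closed only if $B$ is \cite{DK24}, and we know no description of the finite strongly verbally closed groups.

Section 2 is devoted to applications and Section 3 to the proof. For sufficiency, we modify Bogopolski's test words so that one equation both determines the unknowns modulo $C$ and imposes a prescribed relation in $K$. For necessity, we develop the constructions of \cite{KMO23,DK24}.

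\medskip
Our notation is as follows: $x^y=y^{-1}xy$, $[x,y]=x^{-1}x^y$, $C_G(X)$ is the centralizer of $X$, $\ul x$ is a finite tuple, and $F(\ul x)$ is the free group on $\ul x$. A group is \emph{acylindrically hyperbolic} if it has a non-elementary acylindrical action on a hyperbolic space \cite{Osin16}. For such an action, a loxodromic element $g$ lies in a unique maximal virtually cyclic subgroup $E(g)$. This subgroup consists of the elements that conjugate some non-trivial power of $g$ to a power of $g$ \cite{DGO17}. A loxodromic $g$ is \emph{special} if $E(g)=\langle g\rangle$. Two elements of infinite order are \emph{commensurable} if they have conjugate non-trivial powers.

\section{Examples and Corollaries}

\begin{Corollary}\label{CorFree}
Let $F$ be a non-abelian free normal subgroup of $H$ such that $H/F$ satisfies a non-trivial law. If $C_H(Y)=Z(H)$ for some finite $Y\subset F$ and {\rm M1)} holds, then $H$ is strongly verbally closed. The hypotheses of the theorem of \cite{Mazh18} imply these ones.
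\end{Corollary}
\begin{proof}
Since $F\cap Z(H)=1$, an element centralizing $Y$ modulo $Z(H)$ centralizes $Y$. So the Main Theorem applies with $C=Z(H)$ and $N\simeq F$.

Under the hypotheses of \cite{Mazh18}, fix one generator $u$. Write each $E_j$ as $x^m\prod_if_i^{x^{n_i}}$ with $x^m\in I(\langle x\rangle)$ and $f_i\in I(H)\subseteq F$. Let $n$ bound all $|m|$ and $|n_i|$. Let $Y_0$ consist of all the $f_i$ and two non-commuting elements of $F$, and put $Y=\{f^{u^i}: f\in Y_0,\ |i|\le n\}$. If $c\in C_H(Y)$, then $(uc)^i$ and $u^i$ act in the same way on $Y_0$ for $|i|\le n$. In particular, the elements $(uc)^m$ and $u^m$ of $F$ are equal. Hence $E_j(uc)=E_j(u)$ for all $j$, and $c\in Q$. Thus $C_H(Y)=Q=Z(H)$. Condition M1) holds because $Q$ is divisible and $Q\cap H'=1$.
\end{proof}

\begin{Corollary}\label{CorAH}
An acylindrically hyperbolic group $H$ with nilpotent finite radical $C$ is strongly verbally closed if and only if $Z(H)$ is a direct factor and {\rm M2)} and {\rm M3)} hold. If the module $K$ has a faithful character (for instance, if $K$ is a cyclic group or has only one simple submodule), then {\rm M3)} is automatic.
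\end{Corollary}
\begin{proof}
The group $N=\oH=H/C$ is acylindrically hyperbolic with trivial finite radical \cite{Hull16}. It contains two non-commensurable special elements \cite[Proposition 4.5]{Bog19}, and their common centralizer is trivial. So the Main Theorem applies.

Let $\chi$ be a faithful character of $K$ and let $\mathcal E=\End_\Gamma K$. The map $\theta\mapsto\chi\theta$ is injective on $\mathcal E$. By duality, every character of the additive group of $\mathcal E$ has the form $\theta\mapsto\chi\theta(k)$ with $k\in K$. Modulo its radical, $\mathcal E$ is a product of matrix rings over finite fields; let $\theta_i$ be the components of $\theta$. Choose additive characters $\psi_i$ of these fields with $\psi_i(1)\ne0$, and choose $k$ with $\chi\theta(k)=\sum_i\psi_i(\operatorname{tr}\theta_i)$ for all $\theta$.

An indecomposable summand is $L=\eps K$ for a primitive idempotent $\eps$. If $\theta(K)\subseteq L$, then $\theta=\eps\theta$ has the same traces as $\eps\theta\eps$. The latter is nilpotent if $\theta|_L$ is not injective. It equals $\eps$, which has rank one modulo the radical, if $\theta|_L$ is the identity. So $\chi|_L$ satisfies M3).
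\end{proof}

\begin{Example}
Let $\oH$ satisfy {\rm T1)}, and let $S_1,\dots,S_r$ be pairwise non-isomorphic finite simple $\oH$-modules with non-trivial action. The group $(\bigoplus S_i^{n_i})\rtimes\oH$ is strongly verbally closed if and only if $n_i\le\dim_{\End S_i}S_i$ for all $i$.
\end{Example}
\begin{proof}
The center is trivial and $K=\bigoplus S_i^{n_i}$. The centralizer of a simple submodule is $K\rtimes T$, where $T$ is normal in $\oH$. Its center $C_K(T)$ has the normal complement $[K,T]\rtimes T$, so M2) holds.

If the inequalities hold, then $n_i$ characters of each $S_i$, independent over $\End S_i$, form a faithful character of $K$. This gives M3), as shown above. If one of them fails, then the coordinates in $S_i^{n_i}$ of any $k\in K$ are dependent. So some projection of $K$ onto a summand $L\simeq S_i$ kills $k$. It extends to a derivation vanishing on $\oH$, and M3) fails.
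\end{proof}

\begin{Example}
A central extension by $\ZZ$ of the fundamental group of a closed orientable surface of genus at least $2$ is strongly verbally closed if and only if it splits.
\end{Example}
\noindent This is the case $C=Z$, $N=\oH$ of the Main Theorem. The center of such an extension is always pure, so the obstruction of \cite{DK24} does not apply.

\medskip
Following \cite{DK24}, call a group \emph{infinitely decomposable} if, for every $n$, it is a product of $n$ pairwise commuting non-central subgroups. The next result does not require T1).

\begin{Corollary}\label{CorNil}
Let $H$ be a finitely generated strongly verbally closed group that is not infinitely decomposable. If $Z=Z(H)$ contains no copy of $\QQ$, then $Z$ is a direct factor. In particular, finitely generated nilpotent strongly verbally closed groups are abelian.
\end{Corollary}
\begin{proof}
We check the hypotheses of Lemma~\ref{LCenter}. The center is the centralizer of the generators $h_i$. Suppose that a splitting $(f_J)$ of $H$ has $n\ge1$ non-abelian members. Applying \L o\'s's theorem to the elements $f_J(h_i)$, we see that $H$ is a product of $n$ pairwise commuting non-abelian subgroups. So $n$ is bounded.

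By the lemma, $Z_0=Z\cap H'$ is torsion-free and lies in $Z^m$ for all $m\ge1$. The group $Z/Z_0$ is finitely generated; let $t$ be the exponent of its torsion subgroup. If $y\in Z$ and $y^{mt}\in Z_0$, then $y^t\in Z_0$. Hence $Z_0$ is divisible, and therefore trivial. Thus M1) holds, and $Z$ is a direct factor.

A finitely generated nilpotent group satisfies the maximal condition. Hence it contains no $\QQ$ and is not infinitely decomposable (see \cite{DK24}). A direct complement of its center is nilpotent and centerless, so it is trivial.
\end{proof}

\begin{Example}\label{ExFin}
There is a group $H=F\rtimes A$, with $F$ non-abelian free, $A$ of exponent $4$ and $C_H(F)=1$, that is not strongly verbally closed.
\end{Example}
\begin{proof}
A non-abelian group $B$ of order $8$ is verbally closed, but not algebraically closed, in the central product $B_1$ of two copies of $B$ (cf.\ \cite{KM18}). Indeed, a word with an odd exponent sum is surjective on $B$. Any other word takes only central values in $B_1$, and the two groups have the same laws. On the other hand, a retraction onto $B$ would map the second copy into the center and so kill the center.

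Let $A_1$ be the group of eventually constant sequences in $B_1$, and let $A$ consist of those whose limit lies in $B$. The group $A_1$ acts faithfully on $\mathbb N\times B_1$, the $i$th term acting regularly on $\{i\}\times B_1$. Let $F$ be free on this set, and put $H=F\rtimes A$ and $G=F\rtimes A_1$. Clearly $C_H(F)=1$.

Take a solution $(f_ja_j)$ in $G$ of an equation $w(\ul x)=fa\in H$. Choose $n$ such that the $f_j$ involve only the first $n$ copies of $B_1$ and the $a_j$ are constant after the $n$th term. Replacing the tails of the $a_j$ by a solution in $B$ of $w(\ul x)=\lim a$ gives a solution in $H$. So $H$ is verbally closed in $G$. Now take a system over $B$ that is solvable in $B_1$ but not in $B$, and regard its coefficients as constant sequences. It is solvable in $G$, and the homomorphism $\lim\colon H\to B$ shows that it is not solvable in $H$.
\end{proof}

\begin{Example}\label{ExQ}
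There is a $2$-generated strongly verbally closed group $H$ such that $Z=Z(H)\simeq\QQ$ and $H/Z$ is torsion-free and acylindrically hyperbolic. In particular, $Z\subseteq H'$, so {\rm M1)} fails and $Z$ is not a direct factor.
\end{Example}
\begin{proof}
Let $r_n=st^{l+1}st^{l+2}\cdots st^{2l}$, where $l=l_n=2^{n+5}$, and let $\oH=F(s,t)/R=\langle s,t\mid r_1,r_2,\dots\rangle$. This presentation satisfies $C'(1/6)$ and has no proper powers. Hence it is aspherical, $\oH$ is torsion-free, and $R/[R,F(s,t)]$ is free abelian on the $r_n$ \cite{LS77}. By \cite{GS18}, $\oH$ is acylindrically hyperbolic. Let $H$ be the quotient of $F(s,t)$ by the kernel of the conjugation-invariant epimorphism $R\to\QQ$, $r_n\mapsto1/n!$. Then $Z\simeq\QQ$ and $H/Z=\oH$.

\emph{For each $c$, only finitely many elements of $Z$ are products of $c$ commutators.} Such an element is the sum of the numbers $\pm1/n!$ over the discs $r_n^{\pm1}$ of a picture (a dual van Kampen diagram) on the closed orientable surface of genus $c$. Cancelling mirror pairs of discs does not change the sum, so we may assume the picture reduced. The relators are positive words, so no arc joins a disc to itself. Delete the closed curves and merge parallel arcs into single edges. A subword $st^is$ occurs at most once among the cyclic relators, so each edge contains at most one $s$-arc. Thus a disc labelled $r_n^{\pm1}$ has degree at least $l_n$. Euler's formula gives $\sum(l_n-6)\le12c$, the sum being over all discs. This proves the claim.

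Let $H$ be verbally closed in $G$, and let a system of the form (\ref{Sys}) below be solvable in $G$. Since $Z$ is divisible, it suffices to satisfy all its equations modulo $Z$, and those with $m_j=0$ exactly. For each such $j$ write $h_j=w_j(\ul b_j)$ with $\ul b_j$ in $H$, and put $v_j=w_j(\ul x)w_j(\ul z_j)^{-1}$ with new unknowns $\ul z_j$. Let $\ul p$ consist of all $w_i$ and all $\ul z_j$, and let $\ul h$ consist of the corresponding $h_i$ and $\ul b_j$. Apply Lemma~\ref{LTest} to $\ul h$ modulo $Z$, with $I$ the commutator. Fix a suitable $q$ and lift $\ul c$ to $H$.

Let $E$ be the set of central elements that are values of some $v_j$ or quotients of two values of $A^qW^{2q}$. It is finite by the claim. So there are integers $n_j$ such that $q\sum n_je_j\notin E$ for every non-zero vector $(e_j)$ with entries in $E$. Put $u=\prod v_j^{n_j}$. The equation
$$(uA(\ul y))^q\,W(\ul p,\ul y)^{2q}=A(\ul c)^q\,W(\ul h,\ul c)^{2q}$$
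is solvable in $G$, hence in $H$. By Lemma~\ref{LTest}, on a solution in $H$ the tuple $\ul p$ is conjugate to $\ul h$ modulo $Z$. So the $v_j$ take central values $e_j$. The equation gives $q\sum n_je_j\in E$, whence all $e_j$ vanish. After a conjugation we have $\ul p\equiv\ul h$ modulo $Z$, and $w_j(\ul x)=w_j(\ul z_j)=w_j(\ul b_j)=h_j$ whenever $m_j=0$.
\end{proof}

\section{Proof of the Main Theorem}

By \cite[Lemma 4]{Mazh18}, algebraic closedness need only be checked on systems of the form
\begin{equation}\label{Sys}
\{w_i(x_1,\dots,x_n)=h_i\mid i=1,\dots,n\},\qquad w_i\in x_i^{m_i}F(\ul x)',\quad m_i\ge0,\quad h_i\in H.
\end{equation}

\begin{Lemma}\label{LNormal}
Assume {\rm T1)}, and let $M\subseteq N$ be a non-trivial normal subgroup of $\oH$. Then $M$ is acylindrically hyperbolic, has trivial finite radical, and contains a finite set with trivial centralizer in $\oH$.
\end{Lemma}
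\begin{proof}
The group $M$ is infinite, so it acts non-elementarily in a non-elementary acylindrical action of $N$ \cite[Lemma 7.1]{Osin16}. Its finite radical is normal in $N$, hence trivial. Two independent loxodromic elements of $M$ have finite common centralizer in $N$. So the normal subgroup $C_N(M)$ is trivial, and $C_N(Y_1)=1$ for some finite $Y_1\subset M$. Let $Y_0$ be the finite set from T1), and suppose that $c\in\oH$ centralizes $Y_1$ and all $Y_1^y$ with $y\in Y_0$. Then $y^c$ and $y$ act in the same way on $Y_1$, so $y^c=y$. Hence $c=1$.
\end{proof}

For a special element $b$, put $j_b(g)=j$ if $g$ is conjugate to $b^j$, and $j_b(g)=0$ if $g$ is not conjugate into $\langle b\rangle$. This is well defined because $E(b)=\langle b\rangle$. Also, $j_b(g)\ne0$ exactly when $g$ is commensurable with $b$. The next proof is a uniform version of the separation arguments of \cite{BF02,CF10}.

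\begin{Lemma}\label{LPowers}
Let a group act acylindrically on a hyperbolic graph, let $b$ be special, and let $r\ge1$. For all sufficiently large $q$, if $g_1^{n_1}\cdots g_r^{n_r}=1$ and all $n_i$ are divisible by $q$, then $\sum n_ij_b(g_i)=0$.
\end{Lemma}
\begin{proof}
We write $O(1)$ for quantities bounded in terms of the action alone. Every element is elliptic or loxodromic, and the stable translation lengths $\tau(g)$ of loxodromic elements are bounded away from zero \cite[Lemma 2.2]{Bow08}. A loxodromic $g$ has an \emph{axis}: a $(1,O(1))$-quasi-geodesic line on which every $g^i$ acts, up to an error $O(1)$, as the shift by $i\tau(g)$.

Given $\kappa$, the following holds for all large $n$, independently of $g$ and $h$.
\begin{quote}
$(*)$ If $\tau(h)\le\tau(g)$ and the oriented axes of $g$ and $h$ stay $\kappa$-close along a segment of length $n\tau(g)$, then $g$ and $h$ have a common positive power.
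\end{quote}
Indeed, the commutators $[g^i,h]$ with $0\le i\le n/4$ move the points of the middle third of the segment by a distance bounded in terms of $\kappa$. By acylindricity two of them coincide. So $h\in E(g)$, and the orientations determine the sign.

We recall Fujiwara's construction \cite[Section 3]{Fuj98}. For a path $w$ and an integer $0<\omega\le|w|/2$, put
$$c_w(x,y)=\operatorname{dist}(x,y)-\min_\gamma\,(|\gamma|-\omega|\gamma|_w).$$
Here $\gamma$ runs over the paths from $x$ to $y$, and $|\gamma|_w$ is the maximal number of non-overlapping translates of $w$ in $\gamma$. Minimizing paths are $(2,4\omega)$-quasi-geodesics. The function $h\mapsto c_w(x,hx)-c_{w^{-1}}(x,hx)$ is a quasimorphism whose defect is bounded in terms of $\omega$ and the hyperbolicity constant. Its homogenization $\psi_w$ does not depend on $x$ and vanishes on elliptic elements.

Given a loxodromic $g$, take $x$ on its axis and a geodesic $w$ from $x$ to $g^nx$. Choose $\omega=O(1)$ so that $|w|\le n\tau(g)+\omega-1$ for all $g$ and $n$, and then choose $n=O(1)$ large. Concatenating translates of $w$ gives $c_w(x,g^{ni}x)\ge i$. Suppose that $h$ is loxodromic, $\tau(h)\le\tau(g)$, and $c_{w^{\pm1}}(y,h^iy)>0$ for some $i>0$ and some $y$ on the axis of $h$. A minimizing path is $O(1)$-close to this axis and contains a translate of $w^{\pm1}$. By $(*)$, $h$ and a conjugate of $g^{\pm1}$ have a common positive power.

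Call a loxodromic $g$ \emph{chiral} if none of its positive powers is conjugate to a negative one. For chiral $g$ we have obtained a homogeneous quasimorphism $\psi_g=n\psi_w$ of defect $O(1)$ with $\psi_g(g)\ge1$. It vanishes on every $h$ with $\tau(h)\le\tau(g)$ that is not commensurable with $g$. Like every homogeneous quasimorphism, it also vanishes on the non-chiral loxodromic elements.

The groups $E(g)$ have cyclic subgroups of index $O(1)$ \cite[Lemma 6.8]{Osin16}. So there is $e=O(1)$ such that every commensurability class of loxodromic elements has a representative $g$ for which the $e$th power of each member is conjugate into $\langle g\rangle$. For the class of $b$ take $g=b$. For a chiral representative $g$, put $s_g=\sum n_it_i$, where the sum is over the $g_i$ in its class and $g_i^e$ is conjugate to $g^{t_i}$. If some $s_g$ is non-zero, choose such a $g$ with $\tau(g)$ maximal. Then
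$$q\le|s_g\psi_g(g)|=e\Bigl|\sum_i\psi_g(g_i^{n_i})\Bigr|\le r\cdot O(1),$$
which is false for large $q$. Since $b$ is chiral, $0=s_b=e\sum n_ij_b(g_i)$.
\end{proof}

We use Bogopolski's test words in the following form.

\begin{ThB}
Let $M$ be acylindrically hyperbolic with trivial finite radical, and let $\ul e$ be a tuple in $M$. There are a word $U(\ul t,\ul z)$ and a tuple $\ul f$ in $M$ with the following properties, where $b=U(\ul e,\ul f)$. For every solution in $M$ of $U(\ul t,\ul z)=b$, the tuple $\ul t$ is conjugate to $\ul e$. For some acylindrical action of $M$ on a hyperbolic Cayley graph, $b$ is special and there is a special element $a$ not commensurable with $b$.
\end{ThB}

The first property is Theorem A(2) of \cite{Bog19} for the system $\ul t=\ul e$. The second is part of Corollary 5.3 there, from which the equation is built. The point of the next lemma is that $X$ is an arbitrary element and that $q$ can be taken congruent to $1$ modulo any given number.

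\begin{Lemma}\label{LTest}
Assume {\rm T1)}. Let $I$ be a non-trivial law of $\oH/N$, let $M=I(\oH)$, and let $\ul h$ be a tuple in $\oH$. There are words $A(\ul y),W(\ul x,\ul y)\in I(F(\ul x,\ul y))$ and a tuple $\ul c$ in $\oH$ such that the following holds for all large $q$ coprime to $6$. If $X$, $\ul x$, $\ul y$ in $\oH$ satisfy
$$X^q\,W(\ul x,\ul y)^{2q}=A(\ul c)^q\,W(\ul h,\ul c)^{2q},$$
then $\ul x=\ul h^s$ for some $s\in M$.
\end{Lemma}
\begin{proof}
The group $N$ contains $F_2$, so $M\ne1$. By Lemma~\ref{LNormal}, there are finitely many $e_j\in M$ with trivial common centralizer in $\oH$. Apply Bogopolski's theorem to the tuple of all $e_j$ and all $e_j^{h_i}$. Choose words $v_j,\ul v',A\in I(F(\ul y))$ and a tuple $\ul c$ on which they take the values $e_j,\ul f,a$. Put $W=U((v_j),(v_j^{x_i}),\ul v')$, so that $W(\ul h,\ul c)=b$. Below, conjugacy and commensurability refer to $M$.

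If $V=W(\ul x,\ul y)$ is conjugate to $b$, then for some $s\in M$ we have $v_j(\ul y)=e_j^s$ and $e_j^{sx_i}=e_j^{h_is}$. This gives $x_i=h_i^s$. So suppose that $j_b(V)\ne1$.

The element $X$ commutes with $X^q=a^qb^{2q}V^{-2q}$. For each integer $t$, Lemma~\ref{LPowers} with $r=6$ gives
$$j_b(a^{X^t})+2j_b(b^{X^t})-2j_b(V^{X^t})=2-2j_b(V)\ne0.$$
So $b^{X^{-t}}$ is commensurable with $a$, $b$ or $V$. Thus the $\langle X\rangle$-orbit of the commensurability class of $b$ has at most three elements. Its size divides $q$, since $X^q\in M$, and hence is $1$. Therefore $b^X$ is conjugate to some $b^i$. Iterating $q$ times gives $i^q=1$, so $i=1$. But $b^X=W(\ul h^X,\ul c^X)$, so by the previous paragraph $e_j^X=e_j^s$ for some $s\in M$ and all $j$. Hence $X=s\in M$.

Now Lemma~\ref{LPowers} applies to the equation itself and gives
$$j_a(X)+2j_a(V)=1,\qquad j_b(X)+2j_b(V)=2.$$
By the first equality, $X$ is commensurable with $a$. So $j_b(X)=0$ and $j_b(V)=1$, a contradiction.
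\end{proof}

\begin{Lemma}\label{LM2}
Assume {\rm T1)}, {\rm T2)} and {\rm M2)}. Then $K$ is abelian. For every indecomposable summand $L$ of $K$, all simple submodules of $L$ have the centralizer $T_L=C_\Gamma(L)$, and there is a $\Gamma$-equivariant retraction $\eps_L\colon T_L\to L$. If {\rm M1)} also holds, then $I(H)\cap C=1$ for some non-trivial law $I$ of $\oH/N$.
\end{Lemma}
\begin{proof}
Let $S\subseteq K$ be a minimal normal subgroup of $\Gamma$ and let $T=C_\Gamma(S)$. Since $K$ is nilpotent, $S\subseteq Z(K)$. So $K\subseteq T$ and $S\subseteq Z(T)$. By Lemma~\ref{LNormal}, the image of $T$ has trivial centralizer in $\oH$, so $Z(T)\subseteq K$. (These remarks do not use M2).) By M2), there is an equivariant retraction $p\colon T\to Z(T)$. It kills $K'$ and fixes $S$. So $K'$ contains no such $S$, that is, $K'=1$.

Let $S\subseteq L$, and let $\eps\colon K\to L$ be a module projection. Since $Z(T)=C_K(T)$, the map $\eps p$ is an equivariant retraction of $T$ onto $C_L(T)\ne0$. As $L$ is indecomposable, $C_L(T)=L$. So $T=T_L$, and we take $\eps_L=\eps p$.

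The intersection of the kernels of the maps $p$, over all $S$, is a normal subgroup of some finite index $e$ in $\Gamma$ that meets $K$ trivially. Take $I=[I_0(\ul x),I_0(\ul y)]^e$, where $I_0$ is a non-trivial law of $\oH/N$. Then $I(H)\cap C\subseteq Z\cap H'=1$.
\end{proof}

The next three lemmas are needed for necessity. For positive integers $\nu$ and $\ell$, let $\Omega$ be the set of non-empty subsets of $\{1,\dots,\nu\}$, and let $\sigma$ run over its members of size at most $\ell$. A \emph{polynomial} with values in an abelian group is a function on $\Omega$ of the form $c(J)=\sum_{\sigma\subseteq J}c_\sigma$. The following is a variant of the approximation lemma of \cite{KMO23} and the function lemma of \cite{DK24}.

\begin{Lemma}\label{LPoly}
For any set of at most $\ell$ points of $\Omega$, some integer polynomial equals $1$ on this set. Given $\ell$ and a finite abelian group $B$, one can choose $\nu$ so that every polynomial with values in $B$ has a zero.
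\end{Lemma}
\begin{proof}
Choose a set of size at most $\ell$ that meets each of the given subsets. By inclusion and exclusion, the indicator of the subsets meeting it is a polynomial. For large $\nu$, Ramsey's theorem gives a set $J$ of size $|B|\cdot\ell!$ on whose subsets $c_\sigma$ depends only on $|\sigma|$. Then $c(J)=0$, because $|B|$ divides $\binom{|J|}i$ for $1\le i\le\ell$.
\end{proof}

If $H$ is algebraically closed in $G$, then by compactness there is a homomorphism from $G$ to an ultrapower $H^*$ that is the identity on $H$. The converse holds by \L o\'s's theorem. For $B\subseteq H$ we write $B^*$ for the corresponding subset of $H^*$; it equals $B$ if $B$ is finite. A \emph{splitting} of a group $T$ is a finite family of homomorphisms $f_J\colon T\to T^*$ with pairwise commuting images such that $\prod_Jf_J(t)=t$ for all $t\in T$. We call $f_J$ \emph{abelian} if its image is abelian. In that case the image centralizes $T$.

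\begin{Lemma}\label{LCenter}
Let $H$ be any strongly verbally closed group whose center $Z$ is the centralizer of a finite set. Suppose that each splitting of $H$ has at most $\ell$ non-abelian members. Then $Z\cap H^mH'=Z^m$ for all $m\ge1$, and $Z\cap H'$ is torsion-free.
\end{Lemma}
\begin{proof}
Let $z\in Z\cap H^mH'$, where either $m\ge1$, or $m=0$ and $z$ has finite order. We must show that $z\in Z^m$. Take $\Omega$ from Lemma~\ref{LPoly} for $B=\ZZ/m\ZZ$ in the first case and for $B=\langle z\rangle$ in the second. Let $z_\sigma\in H^\Omega$ have coordinate $z$ at each $J\supseteq\sigma$ and $1$ elsewhere. Put
$$G=\Bigl(H^\Omega\times\prod_\sigma\langle t_\sigma\rangle_\infty\Bigr)\Big/\bigl\langle z_\sigma t_\sigma^m\text{ for all }\sigma\bigr\rangle$$
and map $H$ to $G$ diagonally.

Suppose that $w(\ul x)=h$ is solvable in $G$, and let $s\ge0$ be the greatest common divisor of the exponent sums of $w$. Then there are tuples $\ul x_J$ in $H$ and an integer polynomial $c$ such that $w(\ul x_J)=hz^{c(J)}$ for all $J$, and $s$ divides all $mc_\sigma$. If $m=0$, then $z^{c(J)}=1$ for some $J$. If $m\ge1$, write $c=\frac s{\gcd(s,m)}c'$ and choose $J$ with $m\mid c'(J)$. Then $s\mid c(J)$, so multiplying the entries of $\ul x_J$ by powers of $z$ gives a solution in $H$. Thus $H$ embeds in $G$ (take $w=1$) as a verbally closed subgroup.

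So there is $f\colon G\to H^*$ that is the identity on $H$. Its restrictions $f_J$ to the factors of $H^\Omega$ form a splitting. The centralizer of $H$ in $H^*$ is $Z^*$, so $f(t_\sigma)$ and $f_J(z)$ lie in $Z^*$. For abelian $f_J$ we have $f_J(H)\subseteq Z^*$, whence $f_J(z)\in(Z^*)^m$. The relations of $G$ give $\prod_Jf_J(z)^{\lambda(J)}\in(Z^*)^m$ for every integer polynomial $\lambda$. Choose $\lambda$ equal to $1$ at all $J$ with $f_J$ non-abelian. We obtain $z=\prod_Jf_J(z)\in(Z^*)^m$, so $z\in Z^m$.
\end{proof}

\begin{Lemma}\label{LSplit}
Assume {\rm T1)} and {\rm T2)}, and let $T\supseteq C$ be a normal subgroup of finite index in $H$. In any splitting of $T$, all members but one have images in $C^*$, and the remaining one is non-abelian. At most $|K|+1$ members are non-abelian.
\end{Lemma}
\begin{proof}
Let $I$ be a non-trivial law of $\oH/N$ and let $M=I(T/C)$. By Lemma~\ref{LNormal}, $M$ contains non-commensurable special elements $a,b$ and a finite set $Y$ with trivial centralizer in $\oH$. Lift them to $I(T)$ and compute modulo $C^*$. The maps $f_J$ send $I(T)$ into $M^*$. Since $f_J(a)$ commutes with $a$, it lies in $\langle a\rangle^*$; likewise $f_J(b)\in\langle b\rangle^*$.

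Choose $J_0$ with $f_{J_0}(a)\ne1$, and let $J\ne J_0$. Non-trivial powers of $a$ and $b$ do not commute, so $f_J(b)=1$. Hence $f_{J_0}(b)=b$, and in the same way $f_{J_0}(a)=a$. For $y\in Y$, the element $f_J(y)\in M^*$ commutes with $a$ and $b$, so it is trivial. Thus $f_{J_0}(y)=y$. So $f_J(T)$ centralizes $Y$ and is trivial modulo $C^*$.

Finally, choose a non-central element in each of several pairwise commuting non-abelian subgroups of $C^*$. These elements are distinct modulo $Z^*$, so there are at most $|K|$ of them.
\end{proof}

\begin{proof}[\bf Proof of the Main Theorem: sufficiency]
Assume M1)--M3). Since $Z\cap H'=1$, we have $Z(\Gamma)=1$. Let $H$ be verbally closed in $G$, and let system (\ref{Sys}) have a solution $\ul g$ in $G$.

As in \cite{Mazh18}, it suffices to solve the system modulo $Z$. Indeed, let $w_i(\ul x)=h_iz_i$ with $\ul x$ in $H$ and $z_i\in Z$. Each separate equation is solvable in $H$, so $h_i$ and $z_i$ lie in $H^{m_i}H'$. By M1), $z_i=y_i^{m_i}$ with $y_i\in Z$, and $(x_iy_i^{-1})$ is a solution. Suppose therefore that the system has no solution in $\Gamma$.

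Let $P$ be the free group on the set $H$ and let $F=P*F(\ul x)$. Let $\pi\colon F\to G$ send each letter $h$ to $h$, and $\ul x$ to $\ul g$. For $u\in\pi^{-1}(H)$, let $\pi_1(u)$ be the image of $\pi(u)$ in $\Gamma$. Let $R\subseteq\ker\pi$ be the normal closure in $F$ of $P\cap\ker\pi$ and the words $w_ih_i^{-1}$. Call a homomorphism $\varphi\colon F\to\Gamma$ \emph{admissible} if $\varphi(R)\subseteq K$ and $\varphi|_P$ agrees with $\pi_1$ modulo $K$.

\medskip\noindent\emph{Step 1. If $u\in F$ and $\pi(u)\in C$, then $\varphi(u)=\pi_1(u)$ for some admissible $\varphi$.}

Take the law $I$ from Lemma~\ref{LM2}, so that $C\cdot I(H)=C\times I(H)$. Let $\ul p$ consist of $u$, the $w_i$, and the letters of $P$ that occur in $u$ or in the system. Apply Lemma~\ref{LTest} to $\pi(\ul p)$ modulo $C$, lift $\ul c$ to $H$, and take a large $q\equiv1\pmod{6|K|}$. Regard all letters of $F$ in the left-hand side of
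$$(uA(\ul y))^q\,W(\ul p,\ul y)^{2q}=(\pi(u)A(\ul c))^q\,W(\pi(\ul p),\ul c)^{2q}$$
as unknowns. This equation is solvable in $G$, hence in $H$; let $\psi$ denote evaluation at a solution in $H$. By Lemma~\ref{LTest}, $\psi(\ul p)\equiv\pi(\ul p)^s$ modulo $C$ for some $s\in I(H)$. In particular $\psi(u)\in C$, and comparing components in $C\times I(H)$ gives $\psi(u)^q=\pi(u)^q$. So $\psi(u)\equiv\pi(u)$ modulo $Z$. Conjugate the solution by $s^{-1}$, which centralizes $C$, extend it by $\pi$ to the unused letters, and pass to $\Gamma$. This gives $\varphi$.

\medskip
In the remaining steps we construct an element $u$ contradicting Step 1.

\medskip\noindent\emph{Step 2. The obstruction to lifting.}

Let $\rho\colon F\to\oH$ be induced by an admissible homomorphism, and regard $K$ as an $F$-module through $\rho$. Fix a lift $\varphi_\rho\colon F\to\Gamma$ of $\rho$ that equals $\pi_1$ on $P$. Consider the following left ideal of the finite ring $\mathcal E=\End_\Gamma K$:
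$$\mathfrak a=\{\theta\in\mathcal E\mid\theta\varphi_\rho|_R=\delta|_R\text{ for some derivation }\delta\colon F\to K\text{ with }\delta(P)=0\}.$$
If $1\in\mathfrak a$, then $v\mapsto\delta(v)^{-1}\varphi_\rho(v)$ is a homomorphism that kills $R$ and equals $\pi_1$ on $P$. It would solve the system in $\Gamma$. So $\mathfrak a$ is proper, and there is a primitive idempotent $\eta$ such that $\mathfrak a\eta$ lies in the radical of $\mathcal E$. Put $L=L_\rho=\eta K$ and $\eps=\eps_L$. No element of $\mathfrak a$ with image in $L$ is injective on $L$. We claim the following.
\begin{quote}
(A) Let $t\in\{0,1\}$, and let $\delta\colon F\to L$ be a derivation such that $t\eps\varphi_\rho+\delta$ vanishes on $R$. Then $\delta|_P=d\pi_1$ for a derivation $d\colon\Gamma\to L$, and $t\eps+d$ is not injective on $L$.
\end{quote}
Indeed, $\delta$ vanishes on $P\cap\ker\pi$, so it induces a derivation $H\to L$. This derivation sends $Z$ to $\Gamma$-fixed elements, which are trivial since $Z(\Gamma)=1$. So we obtain $d$. The derivation $d\varphi_\rho-\delta$ vanishes on $P$ and equals $(t\eps+d)\varphi_\rho$ on $R$. Hence $(t\eps+d)|_K\in\mathfrak a$, which proves (A).

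\medskip\noindent\emph{Step 3. Separating different $\rho$.}

The \emph{type} of $\rho$ consists of the prime dividing $|L_\rho|$, the subgroup $T=T_{L_\rho}$, and the homomorphism $\tau\colon F\to\Gamma/T$ induced by $\rho$. There are finitely many types, because $\tau|_P$ is induced by $\pi_1$. Choose one $\rho_i$ of each occurring type, $i=1,\dots,r$, with data $L_i,T_i,\tau_i,\eps_i$. Order them so that the indices $(\Gamma:T_i)$ do not decrease. Regard $L_i$ as an $F$-module through $\tau_i$. Let $\Phi_i$ be the set of admissible homomorphisms inducing $\tau_i$. Every admissible homomorphism lies in some $\Phi_i$. Define a normal subgroup of $F$ by
$$R_i=\{v\in R\mid\eps_j\varphi(v)=0\text{ for all }j<i\text{ and }\varphi\in\Phi_j\}.$$
\begin{quote}
(B) If $\psi\colon R\to L_i$ is an $F$-equivariant homomorphism, $\chi$ is a faithful character of $L_i$, and $\chi\psi(R_i)=0$, then $\psi=0$.
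\end{quote}
Indeed, $\psi(R_i)$ is a submodule, so it is zero. Thus $\psi(R)$ is a quotient of $R/R_i$, which embeds in a product of copies of the $L_j$ with $j<i$. Suppose that $\psi(R)$ has a simple submodule $S$. Then $S$ is a simple module over the finite image of $\ZZ F$ in $\End(\bigoplus_{j<i}L_j)$, so it is a composition factor of some $L_j$ with $j<i$. Hence $L_i$ and $L_j$ have the same prime. By Lemma~\ref{LM2}, the kernel of the action on $S$ is $\ker\tau_i$, so $\ker\tau_j\subseteq\ker\tau_i$. By our ordering these kernels are equal. Restricting to $P$ gives $T_i=T_j$, and then $\tau_i=\tau_j$ because $F=P\ker\tau_i$. So the two types coincide, a contradiction.

\medskip\noindent\emph{Step 4. Construction of $u$.}

Take $k$ from M3) and $u_0\in P$ with $\pi_1(u_0)=k$. We find successively $u_i\in u_{i-1}R_i$ such that
\begin{equation}\label{Goal}
\eps_i\varphi(u_i)\ne\eps_i(k)\qquad\text{for all }\varphi\in\Phi_i.
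\end{equation}
Multiplication by elements of $R_j$ with $j>i$ preserves (\ref{Goal}). So $\varphi(u_r)\ne k=\pi_1(u_r)$ for all admissible $\varphi$, contrary to Step 1.

Fix $i$, write $L,\eps,\rho$ for $L_i,\eps_i,\rho_i$, and take the character $\chi$ of $L$ from M3). Let $\Delta$ be the group of derivations $F\to L$. It is a product of copies of $L$, one for each letter. So it is the full character group of the corresponding direct sum $D$ of copies of $\operatorname{Hom}(L,\QQ/\ZZ)$. The formula $\hat v(\delta)=\chi\delta(v)$ defines a homomorphism $v\mapsto\hat v$ from $\langle u_0\rangle R$ to $D$.

For $\varphi\in\Phi_i$, the map $\delta(v)=\eps(\varphi(v)\varphi_\rho(v)^{-1})$ belongs to $\Delta$, and $\eps\varphi=\eps\varphi_\rho+\delta$ on $\langle u_0\rangle R$. So it suffices to find $u\in u_{i-1}R_i$ with
\begin{equation}\label{Goal2}
\hat u=0\qquad\text{and}\qquad\chi\eps\varphi_\rho(u)\ne\chi\eps(k).
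\end{equation}

Suppose that $\delta\in\Delta$ annihilates $\widehat R_i$. By (B), $\delta(R)=0$. By (A) with $t=0$ and by M3), $\hat u_{i-1}(\delta)=\chi d(k)=0$. By duality, $\hat u_{i-1}\in\widehat R_i$. So there is $u\in u_{i-1}R_i$ with $\hat u=0$.

If some $v\in R_i$ has $\hat v=0$ and $\chi\eps\varphi_\rho(v)\ne0$, then $u$ or $uv$ satisfies (\ref{Goal2}). Otherwise $\hat v\mapsto-\chi\eps\varphi_\rho(v)$ is a well-defined character of $\widehat R_i$. Extending it to $D$, we get $\delta\in\Delta$ with $\chi(\eps\varphi_\rho+\delta)(R_i)=0$. By (B), $\eps\varphi_\rho+\delta$ vanishes on $R$. By (A) with $t=1$, we have $\delta|_P=d\pi_1$, where $\theta=1+d|_L$ is not injective. By Fitting's lemma $\theta$ is nilpotent. The derivation $d_1=(\theta-1)^{-1}d$ is the identity on $L$, and $d+d_1$ restricts to $\theta$. By M3), $\chi d(k)=-\chi d_1(k)\ne0$. Therefore
$$\chi\eps\varphi_\rho(u)=\chi(\eps\varphi_\rho+\delta)(u)=\chi(\eps\varphi_\rho+\delta)(u_0)=\chi\eps(k)+\chi d(k)\ne\chi\eps(k),$$
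and $u$ satisfies (\ref{Goal2}).
\end{proof}

\begin{proof}[\bf Proof of the Main Theorem: necessity]
Let $H$ be strongly verbally closed, and let $\bigcap_{m\ge1}Z^m$ be periodic.

\medskip\noindent\emph{Condition {\rm M1)}.}
By T1), some finite subset of $H$ has its centralizer in $C$. Since $C/Z$ is finite, a larger finite set has centralizer $Z$. By Lemmas~\ref{LSplit} and~\ref{LCenter}, M1) holds for $m\ge1$ and $Z\cap H'$ is torsion-free. As $Z\cap H'\subseteq\bigcap_{m\ge1}Z^m$, it is trivial. This proves M1), and so $Z(\Gamma)=1$.

The group $\Gamma$ is strongly verbally closed too. Indeed, let it be verbally closed in $G$. By M1), $H$ embeds in $G\times H/H'$. If $w(\ul x)=h$ is solvable there, then $w(\ul x)=hz$ is solvable in $H$ for some $z\in Z\cap H^mH'=Z^m$, where $m$ is the greatest common divisor of the exponent sums of $w$. Multiplying the unknowns by central elements removes $z$. So $H$ is verbally closed, and there is a homomorphism $G\times H/H'\to H^*$ that is the identity on $H$. It sends the second factor into $Z^*$. Hence it induces a homomorphism $G\to\Gamma^*$ that is the identity on $\Gamma$.

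From now on we work with the sequence $1\to K\to\Gamma\to\oH\to1$, which satisfies T1) and T2).

\medskip\noindent\emph{Condition {\rm M2)}.}
We use fibered products, as in \cite{KMO23}. Let $T=C_\Gamma(S)$ and $B=Z(T)$. As in the proof of Lemma~\ref{LM2}, $B\subseteq K\subseteq T$. Take $\Omega$ from Lemma~\ref{LPoly} for $B$ and $\ell=|K|+1$. Consider the subgroup of $\Gamma^\Omega$ formed by the elements whose coordinates are all congruent modulo $T$. Let $G$ be its quotient by the normal subgroup of polynomials with values in $B$. Each such polynomial has a zero, so a solution in $G$ of $w(\ul x)=h$ gives a solution in some coordinate. Thus the diagonal $\Gamma$ embeds in $G$ as a verbally closed subgroup, and there is $f\colon G\to\Gamma^*$ that is the identity on $\Gamma$.

The restrictions $f_J$ of $f$ to the factors of $T^\Omega$ are $\Gamma$-equivariant. Their images centralize $S$, so they form a splitting of $T$. By Lemma~\ref{LSplit}, at most $\ell$ of them are non-abelian, and the abelian ones have images in $C_K(T)=B$. Choose an integer polynomial $\lambda$ equal to $1$ wherever $f_J$ is non-abelian. Then $p(t)=\prod_Jf_J(t)^{1-\lambda(J)}$ is an equivariant homomorphism $T\to B$. For $t\in B$, the relations of $G$ give $\prod_Jf_J(t)^{\lambda(J)}=1$, so $p(t)=t$. The kernel of $p$ is the required complement.

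\medskip\noindent\emph{Condition {\rm M3)}.}
Now $K$ is abelian, and we may assume $K\ne0$. For an indecomposable summand $L$, let $\mathcal B_L$ be the set of submodules $B\subseteq K$ for which $L\to K/B$ is not a split monomorphism. Let $G_L$ be the fibered product over $\oH$ of the groups $\Gamma/B$ with $B\in\mathcal B_L$. Map $\Gamma$ diagonally to $G=\prod_LG_L$.

We claim that some equation $w(\ul x)=h$ with $h\in\Gamma$ is solvable in $G$ but not in $\Gamma$. Otherwise $\Gamma$ embeds as a verbally closed subgroup, and there is $f\colon G\to\Gamma^*$ that is the identity on $\Gamma$. The maps $\Gamma\to G_L\to\Gamma^*$ form a splitting. By Lemma~\ref{LSplit}, all but one of them have images in the abelian group $K$, hence in $Z(\Gamma)=1$. So for some $L$ the map $\Gamma\to G_L\to\Gamma^*$ is the identity. The subgroup $X=\bigoplus_{B\in\mathcal B_L}K/B$ of $G_L$ is centralized by $C_\Gamma(K)$, so $f(X)\subseteq K$ by Lemma~\ref{LNormal}. Thus $L\to X$ splits. Since $\End_\Gamma L$ is local, one of the maps $L\to K/B$ splits. This contradiction proves the claim.

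Fix such an equation. Let $K_0$ be maximal among the submodules of $K$ that have a complement in $\Gamma$, and let $d_0\colon\Gamma\to K_0$ be a derivation that is the identity on $K_0$. We show that $k=d_0(h)$ satisfies M3).

Let $L$ be an indecomposable summand. A solution in $G_L$ induces a homomorphism $F(\ul x)\to\oH$. Lift it to $\varphi\colon F(\ul x)\to\Gamma$ and put $e=h\varphi(w)^{-1}\in K$. Let $K_w$ be the group of values $\delta(w)$ of all derivations $\delta\colon F(\ul x)\to K$. It is invariant under $\End_\Gamma K$. The equation has no solution in $\Gamma$, but it has one over the same homomorphism to $\oH$ in each $\Gamma/B$. Hence
$$e\notin K_w,\qquad e\in K_w+B\quad\text{for all }B\in\mathcal B_L.$$
Choose a character $\chi$ of $K$ with $\chi(K_w)=0$ and $\chi(e)\ne0$. The largest submodule $B_0$ of $\ker\chi$ is not in $\mathcal B_L$. So $\chi|_L$ is faithful, and there is a projection $\eps\colon K\to L$ killing $B_0$.

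If $\theta\in\End_\Gamma K$ is not injective on $L$, then $\ker\theta\in\mathcal B_L$. So $\theta(e)\in K_w$ and $\chi\theta(e)=0$. In particular, $\chi\eps(e)=\chi(e)\ne0$. If $\theta$ is the identity on $L$, the same remark applied to $\theta-\eps$ gives $\chi\theta(e)\ne0$.

Now let $d\colon\Gamma\to L$ be a derivation. Then $d(h)=d(e)+d\varphi(w)$ and $d\varphi(w)\in K_w$, so $\chi d(h)=\chi d(e)$. This value is zero if $d|_L$ is not injective, and non-zero if $d|_L$ is the identity.

It remains to replace $h$ by $k$. The derivation $d'=d-d|_{K_0}\circ d_0$ vanishes on $K_0$. If it were injective on $L$, then $K_0\cap L=0$, and $d_0+d'$ would be a derivation into $K_0\oplus L$ that is bijective on this submodule. Its zero set would be a complement of $K_0\oplus L$, contrary to the choice of $K_0$. So $d'|_L$ is not injective, and $0=\chi d'(h)=\chi d(h)-\chi d(k)$. This proves M3).
\end{proof}

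\end{document}
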